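\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{fed}{Definition}[section]
\newtheorem{teo}[fed]{Theorem}
\newtheorem{lem}[fed]{Lemma}
\newtheorem{cor}[fed]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exa}{Example}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\w{\omega}
\def\W{\Omega}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cI{\mathcal{I}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}

\begin{document}

\title{\textbf{Ergodic theorems for inductive means: arbitrary systems, the optimal rate, and a counterexample in Busemann spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau$ be any measure preserving map of a probability space, and let $A$ be an integrable function with values in a Hadamard space. We prove that the inductive means of $A(\w),A(\tau\w),\ldots$ converge almost everywhere and in mean. This removes the restriction to group rotations from a theorem of Antezana, Ghiglioni and Stojanoff, and answers a question of Pischke. The proof rests on a deterministic inequality, which is optimal up to a constant and also covers actions of countable amenable groups. We prove the ergodic theorem for positive operators with the Thompson metric as well. In contrast with the ergodic theorem for barycenters, it does not extend to Busemann spaces: we construct one in which it fails for every ergodic system with more than two points, and in which the law of large numbers for inductive means also fails.
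\end{abstract}

\section{Introduction}

\subsection{Motivation}

Two positive definite matrices $x$ and $y$ have explicit weighted geometric means
\begin{equation}\label{geomean}
x\#_t y=x^{1/2}(x^{-1/2}yx^{-1/2})^t x^{1/2},\qquad 0\le t\le 1,
\end{equation}
which trace a geodesic for a Riemannian metric of non-positive curvature. For three or more matrices the natural mean is the barycenter, the minimizer of the sum of the squared distances, and it has to be found by iteration. The simplest iteration uses nothing but geodesics. The \textbf{inductive means} of a sequence $a=(a_n)$ are
\begin{equation}\label{inductive}
S_1(a)=a_1,\qquad S_n(a)=S_{n-1}(a)\#_{1/n}\,a_n .
\end{equation}
In a vector space they are the Ces\`aro averages. In a curved space they depend on the order of the terms, and their convergence is a delicate matter.

Antezana, Ghiglioni and Stojanoff \cite{AGS} proved an ergodic theorem for these means. If $\tau$ is an ergodic rotation of a compact metrizable abelian group and $A$ is an integrable function with values in a Hadamard space, then the inductive means along almost every orbit converge to the barycenter of $A$. Birkhoff's theorem needs no assumption on $\tau$, and Pischke \cite[Section 3]{Pischke} recently asked whether the same is true here. One can ask for more. If each inductive mean is replaced by a barycenter of the first $n$ terms, then Navas \cite{Navas} proved an ergodic theorem for all amenable groups and all separable Busemann spaces. We determine how much of this generality is available for inductive means.

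\subsection{About our results}

Let $(M,\delta)$ be a Hadamard space, and let $\mu$ be a probability measure on $M$ with barycenter $\beta_\mu$ and mean deviation $m_\mu=\int\delta(\beta_\mu,x)\,d\mu(x)$. Given any points $a_1,\ldots,a_n$, let $\mu_k$ be the empirical measure of the first $k$ of them. Our basic result (Theorem \ref{det}) is the inequality
\begin{equation}\label{introineq}
\delta^2(S_n(a),\beta_\mu)\le 4\eta_n(m_\mu+\eta_n),\qquad \eta_n=\max_{k\le n}\frac kn\,W_1(\mu_k,\mu),
\end{equation}
where $W_1$ is the Wasserstein distance. Thus the inductive means converge whenever the empirical measures do. It follows that, for every measure preserving map $\tau$ and every $A\in L^1(\W,M)$,
\[
\lim_{n\to\infty}S_n\big(A(\w),A(\tau\w),A(\tau^2\w),\ldots\big)=\beta_A(\w)
\]
almost everywhere and in $L^1$ (Theorem \ref{ergodic}). Here $\beta_A$ is the barycenter of the distribution of $A$ conditioned on the invariant sets. The same holds along every tempered F\o lner sequence of a countable amenable group, once its sets are suitably ordered, and a suitable order always exists (Theorem \ref{amenable}).

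In a Hilbert space the error is at most $\eta_n$, while \eqref{introineq} only gives the order $\sqrt{\eta_n}$. This loss cannot be avoided: up to a constant, \eqref{introineq} is attained by five points in a two-dimensional cone (Theorem \ref{sharp}).

We then leave Hadamard spaces. The ergodic theorem remains true, for every $\tau$, in the cone of positive operators on a Hilbert space (Theorem \ref{operators}). It is false in Busemann spaces. We construct one such space in which every ergodic system with more than two points carries a finitely valued function whose inductive means diverge almost everywhere (Theorem \ref{busemann}). In the same space the means diverge for a sequence of period three, and almost surely for an i.i.d.\ sequence with three values.

\subsection{Comments on related works}

For i.i.d.\ sequences in Hadamard spaces, convergence of the inductive means is due to Sturm \cite{Sturm} in the bounded case and to Yokota \cite{Yokota} in the integrable case. A quantitative version is in \cite{Pischke}. Periodic sequences were treated by Holbrook \cite{Holbrook} for matrices, and by Lim and P\'alfia \cite{LP14} and Ba\v{c}\'ak \cite{Bacak} in Hadamard spaces. Our example shows that the rate $n^{-1/2}$ obtained in \cite{LP14} is optimal. For positive operators, the i.i.d.\ and periodic cases are in \cite{LP20}, and Antezana, Ghiglioni, Lim and P\'alfia \cite{AGLP} proved the ergodic theorem for totally ergodic maps.

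Like the proofs in \cite{Sturm,LP14,AGS}, ours starts from the semiparallelogram law and the variance inequality. The argument of \cite{AGS} then cuts the orbit into blocks of fixed length, which requires uniform equidistribution. We use instead a single summation by parts. No compactness is involved, which is useful because three points of a Hadamard space may have a non-compact closed convex hull \cite{Goodwin,Lytchak}.

Ergodic theorems for barycenters of empirical measures are due to Austin \cite{Austin} and Navas \cite{Navas}; see also \cite{EH}. Our counterexample is built from classical spaces of filtrations \cite{BE,Cornut}. It can be compared with the failure of the Trotter product formula for nonlinear contraction semigroups found by Kurtz and Pierre \cite{KP}.

\subsection{Organization of the paper}

Section 2 recalls the facts that we use. Section 3 deals with Hadamard spaces: we prove \eqref{introineq}, deduce the two ergodic theorems, and show that the inequality is optimal. Section 4 treats positive operators and Busemann spaces.

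\section{Preliminaries}

\subsection{Hadamard and Busemann spaces}

Geodesics are parametrized on $[0,1]$ with constant speed.

\begin{fed}
Let $(M,\delta)$ be a complete metric space in which any two points $x,y$ are joined by a unique geodesic $t\mapsto x\#_ty$. It is a \textbf{Busemann space} if always
\begin{equation}\label{conv}
\delta(x\#_ty,x'\#_ty')\le(1-t)\delta(x,x')+t\,\delta(y,y'),
\end{equation}
and it is a \textbf{Hadamard space} if always
\begin{equation}\label{CN}
\delta^2(x\#_ty,z)\le(1-t)\delta^2(x,z)+t\,\delta^2(y,z)-t(1-t)\delta^2(x,y).
\end{equation}
\end{fed}

If some choice of geodesics satisfies \eqref{CN}, then geodesics are automatically unique. Hadamard spaces are Busemann spaces, and they satisfy Reshetnyak's quadruple inequality (see \cite{Sturm}):
\begin{equation}\label{quad}
\big|\delta^2(x,y)-\delta^2(x',y)-\delta^2(x,y')+\delta^2(x',y')\big|\le2\,\delta(x,x')\,\delta(y,y').
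\end{equation}

\subsection{Barycenters}\label{bary}

Let $\cP^1(M)$ be the set of Borel probability measures that are carried by a separable set and have finite first moment. The Wasserstein distance on $\cP^1(M)$ is
\[
W_1(\mu,\nu)=\sup\Big\{\int f\,d\mu-\int f\,d\nu:\ f\text{ is $1$-Lipschitz}\Big\}.
\]
On a closed separable set $X\subseteq M$, convergence in $W_1$ is equivalent to weak convergence together with convergence of the first moments \cite[Theorem 6.9]{Villani}. Hence there is a countable family $\cT$ of Lipschitz functions on $X$ such that $W_1(\mu_n,\mu)\to0$ as soon as $\int f\,d\mu_n\to\int f\,d\mu$ for every $f\in\cT$. We call $\cT$ a \textbf{test family}.

If $M$ is a Hadamard space and $\mu\in\cP^1(M)$, the function $z\mapsto\int[\delta^2(z,x)-\delta^2(y,x)]\,d\mu(x)$ has a unique minimizer $\beta_\mu$, independent of $y$. This is the \textbf{barycenter} of $\mu$. It satisfies the variance inequality \cite{Sturm}:
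\begin{equation}\label{var}
\int\big[\delta^2(z,x)-\delta^2(\beta_\mu,x)\big]\,d\mu(x)\ge\delta^2(z,\beta_\mu),\qquad z\in M.
\end{equation}

\subsection{The inductive mean}

Formula \eqref{inductive} makes sense in any Busemann space. By \eqref{conv} and induction,
\begin{equation}\label{contr}
\delta(S_n(a),S_n(b))\le\frac1n\sum_{k=1}^n\delta(a_k,b_k).
\end{equation}
In particular, $\delta(S_n(a),y)\le\frac1n\sum_{k\le n}\delta(a_k,y)$ for every $y$. The \textbf{empirical measures} $\mu_k$ of $a$ are defined by $\int f\,d\mu_k=\frac1k\sum_{j\le k}f(a_j)$.

\section{Ergodic formulae in Hadamard spaces}

\subsection{The framework and basic notation}

In this section $M$ is a Hadamard space and $(\W,P)$ is an arbitrary probability space. For $1\le p<\infty$, we write $A\in L^p(\W,M)$ if $A:\W\to M$ is measurable, has separable range, and $\delta(A,y)\in L^p(P)$ for some $y\in M$. Convergence in $L^p$ means that the distance to the limit tends to zero in $L^p(P)$.

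Given a measure preserving map $\tau$, or a group of such maps, let $\cI$ be the $\sigma$-algebra of invariant sets. Since $A$ takes values in a Polish space, it has a regular conditional distribution $\mu^\w$ given $\cI$. For almost every $\w$ we have $\mu^\w\in\cP^1(M)$, and we put $\beta_A(\w)=\beta_{\mu^\w}$. In the ergodic case this is the barycenter of $A_*P$. Finally, $a^\tau(\w)$ denotes the sequence $A(\w),A(\tau\w),A(\tau^2\w),\ldots$

\subsection{The deterministic case}

\begin{teo}\label{det}
Let $\mu\in\cP^1(M)$ and $a_1,\ldots,a_n\in M$. Put $m_\mu=\int\delta(\beta_\mu,x)\,d\mu(x)$ and $\eta_n=\max_{1\le k\le n}\frac knW_1(\mu_k,\mu)$. Then
\[
\delta^2(S_n(a),\beta_\mu)\le4\eta_n(m_\mu+\eta_n).
\]
\end{teo}

We need two lemmas. Write $\beta=\beta_\mu$, $S_0=\beta$, $S_k=S_k(a)$, $r_k=\delta(S_k,\beta)$ and $\rho_k=\delta(a_k,\beta)$. Note that $S_k=S_{k-1}\#_{1/k}a_k$ also for $k=1$. We use the quasi-inner product of Berg and Nikolaev \cite{BN}, based at $\beta$:
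\[
\langle x,y\rangle=\tfrac12\big(\delta^2(x,\beta)+\delta^2(y,\beta)-\delta^2(x,y)\big).
\]

\begin{lem}\label{product}
Let $x,x',y\in M$ and $t\in[0,1]$. Then:
\begin{enumerate}
\item[(a)] $\langle\beta,\cdot\rangle=0$, and $\langle x,\cdot\rangle-\langle x',\cdot\rangle$ is $\delta(x,x')$-Lipschitz;
\item[(b)] $\int\langle x,\cdot\rangle\,d\mu\le0$;
\item[(c)] $\langle\beta\#_tx,y\rangle\ge t\langle x,y\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (a) is \eqref{quad} and item (b) is \eqref{var}. For (c), inequality \eqref{CN} gives
\[
2\langle\beta\#_tx,y\rangle\ge t^2\delta^2(x,\beta)+t\,\delta^2(y,\beta)-t\,\delta^2(x,y)+t(1-t)\delta^2(x,\beta)=2t\langle x,y\rangle.\qedhere
\]
\end{proof}

In a Hilbert space with origin $\beta$, the points $z_k$ of the next lemma would be the partial sums $(a_1+\cdots+a_k)/n$.

\begin{lem}\label{step}
Let $z_k=\beta\#_{k/n}S_k$ for $0\le k\le n$. Then, for $1\le k\le n$,
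\[
\delta(z_k,z_{k-1})\le\frac{\rho_k}n\qquad\text{and}\qquad k^2r_k^2-(k-1)^2r_{k-1}^2\le2n\langle z_k,a_k\rangle.
\]
\end{lem}

\begin{proof}
Let $w=S_{k-1}\#_{1/k}\beta$, so that $z_{k-1}=\beta\#_{k/n}w$. Two applications of \eqref{conv} give
\[
\delta(z_k,z_{k-1})\le\frac kn\,\delta(S_k,w)\le\frac kn\cdot\frac{\rho_k}k.
\]
Next, apply \eqref{CN} to $S_k=S_{k-1}\#_{1/k}a_k$ and $z=\beta$, and multiply by $k(k-1)$. Since $\delta(S_k,a_k)=\frac{k-1}k\delta(S_{k-1},a_k)$, the result is
\[
k(k-1)r_k^2\le(k-1)^2r_{k-1}^2+(k-1)\rho_k^2-k\,\delta^2(S_k,a_k).
\]
Hence $k^2r_k^2-(k-1)^2r_{k-1}^2\le2k\langle S_k,a_k\rangle$, and Lemma \ref{product}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
Put $f_k=n\langle z_k,\cdot\rangle$. By the two lemmas, $f_0=0$, $\int f_k\,d\mu\le0$, and $f_k-f_{k-1}$ is $\rho_k$-Lipschitz. Consider the signed measures $\nu_0=0$ and $\nu_k=k(\mu_k-\mu)$. They satisfy $|\int f\,d\nu_k|\le n\eta_n$ for every $1$-Lipschitz function $f$, and
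\[
f_k(a_k)\le f_k(a_k)-\int f_k\,d\mu=\int f_k\,d(\nu_k-\nu_{k-1}).
\]
Add the second inequality of Lemma \ref{step} over $k$, and sum by parts:
\begin{align*}
n^2r_n^2&\le2\sum_{k=1}^n\int f_k\,d(\nu_k-\nu_{k-1})\\
&=2\sum_{k=1}^n\int(f_k-f_{k-1})\,d(\nu_n-\nu_{k-1})\le4n\eta_n\sum_{k=1}^n\rho_k.
\end{align*}
Finally, $\frac1n\sum_k\rho_k=\int\delta(\beta,\cdot)\,d\mu_n\le m_\mu+\eta_n$.
\end{proof}

If $W_1(\mu_k,\mu)\to0$, then $\eta_n\to0$. So we obtain:

\begin{cor}\label{equi}
If the empirical measures of $a\in M^\N$ converge to $\mu$ in $W_1$, then $S_n(a)\to\beta_\mu$.
\end{cor}

\subsection{The $L^1$ case}

\begin{teo}\label{ergodic}
Let $\tau:\W\to\W$ be measure preserving, and let $A\in L^p(\W,M)$ with $1\le p<\infty$. Then
\[
\lim_{n\to\infty}S_n(a^\tau(\w))=\beta_A(\w)
\]
for almost every $\w$, and in $L^p$.
\end{teo}

\begin{proof}
Let $\cT$ be a test family for the closure of the range of $A$. By Birkhoff's theorem, for almost every $\w$ and all $f\in\cT$,
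\[
\frac1n\sum_{k=0}^{n-1}f(A(\tau^k\w))\longrightarrow\mathbb E(f\circ A\,|\,\cI)(\w)=\int f\,d\mu^\w.
\]
For such $\w$, Corollary \ref{equi} gives the convergence. By \eqref{contr} and convexity,
\[
\delta^p(S_n(a^\tau(\w)),y)\le\frac1n\sum_{k=0}^{n-1}\delta^p(A(\tau^k\w),y).
\]
The right hand sides are uniformly integrable, so Vitali's theorem gives convergence in $L^p$.
\end{proof}

\begin{rem}
The same proof, with Etemadi's theorem \cite{Etemadi} in place of Birkhoff's, shows that the inductive means of \emph{pairwise} independent, identically distributed, integrable variables converge almost surely to the barycenter. This answers a second question in \cite[Section 3]{Pischke}.
\end{rem}

\begin{rem}
Suppose that $\W$ is a compact metric space, $\tau$ is continuous and uniquely ergodic, and $A$ is continuous. Then the Birkhoff averages of continuous functions converge uniformly. By the Arzel\`a--Ascoli theorem on $A(\W)$, also $W_1(\mu_k,A_*P)\to0$ uniformly in $\w$. So Theorem \ref{det} gives uniform convergence of $S_n(a^\tau(\w))$, which was proved for rotations in \cite{AGS}.
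\end{rem}

\subsection{Actions of amenable groups}

Let $G$ be a countably infinite amenable group acting on $\W$ by measure preserving maps. Nonempty finite sets $F_n\subseteq G$ form a \textbf{F\o lner sequence} if $|sF_n\setminus F_n|=o(|F_n|)$ for each $s\in G$; this forces $|F_n|\to\infty$. The sequence is \textbf{tempered} if $|\bigcup_{k<n}F_k^{-1}F_n|\le C|F_n|$ for some constant $C$. Lindenstrauss \cite{Lind} proved that, along a tempered F\o lner sequence, the averages $|F_n|^{-1}\sum_{g\in F_n}f(g\w)$ converge almost everywhere to $\mathbb E(f\,|\,\cI)$ for every $f\in L^1(P)$.

To form an inductive mean we must order $F_n$, and not every order works.

\begin{exa}
Let $\Z$ act on $\Z_3$, and let $A$ map $\Z_3$ onto the ends of a tripod with unit legs. If $F_n=\{1,\ldots,3n\}$ is listed one residue class after another, the inductive mean stays at distance $1/3$ from the barycenter.
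\end{exa}

\begin{fed}
Enumerations $F_n=\{g_{n,1},\ldots,g_{n,|F_n|}\}$ are \textbf{admissible} if, for each $t\in(0,1]$, the sets $F_n^t=\{g_{n,k}:k\le\lceil t|F_n|\rceil\}$ form a F\o lner sequence.
\end{fed}

For instance, the lexicographic order on the cubes $\{1,\ldots,n\}^d$ of $\Z^d$ is admissible.

\begin{teo}\label{amenable}
Every F\o lner sequence $(F_n)$ has admissible enumerations. If $(F_n)$ is tempered and admissibly enumerated, then for every $A\in L^p(\W,M)$, $1\le p<\infty$,
\[
\lim_{n\to\infty}S_{|F_n|}\big(A(g_{n,1}\w),\ldots,A(g_{n,|F_n|}\w)\big)=\beta_A(\w)
\]
for almost every $\w$, and in $L^p$.
\end{teo}

The enumerations come from the standard device of taking local minima of random labels.

\begin{lem}\label{order}
Given a finite set $E\subseteq G$ and $\eps>0$, there is a constant $C$ with the following property. Every finite set $F\subseteq G$ can be ordered so that all its initial segments $I$ satisfy
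\[
|sI\setminus I|\le|sF\setminus F|+\eps|F|+C,\qquad s\in E.
\]
\end{lem}

\begin{proof}
By amenability there is a finite set $K\neq\emptyset$ with $\sum_{s\in E}|Ks\triangle K|\le\eps|K|$. Let $(\xi_h)_{h\in G}$ be independent and uniform in $[0,1]$, and put $\varphi(g)=\min_{h\in Kg}\xi_h$. The probability that $\varphi(sg)\ne\varphi(g)$ is $|Ks\triangle K|/|Ks\cup K|$. So we can fix distinct labels $\xi_h$ for which at most $\eps|F|$ pairs $(s,g)\in E\times F$ have $\varphi(sg)\ne\varphi(g)$. Each level set of $\varphi$ lies in a set $K^{-1}h$, and hence has at most $|K|$ elements.

Order $F$ so that $\varphi$ is nondecreasing. Suppose that $g\in I$ and $sg\notin I$. Then either $sg\notin F$, or $\varphi(sg)\ne\varphi(g)$, or $\varphi(g)$ equals the value of $\varphi$ at the last element of $I$. This proves the lemma with $C=|K|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amenable}]
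Take finite sets $E_j$ increasing to $G$, and let $C_j$ be the constant of Lemma \ref{order} for $E_j$ and $\eps=1/j$. Choose $j(n)\to\infty$ so slowly that $C_{j(n)}=o(|F_n|)$, and order $F_n$ as in the lemma with $j=j(n)$. These enumerations are admissible.

Now let $(F_n)$ be tempered and admissibly enumerated. Since $F_n^t\subseteq F_n$ and $|F_n^t|\ge t|F_n|$, each sequence $(F_n^t)_n$ is also tempered. Write $N=|F_n|$ and $a_{n,j}=A(g_{n,j}\w)$, and let $\mu_{n,k}$ be the empirical measure of $a_{n,1},\ldots,a_{n,k}$. Apply Lindenstrauss's theorem to a test family. For almost every $\w$, with $\mu=\mu^\w$, we get
\begin{equation}\label{fractions}
W_1(\mu_{n,\lceil tN\rceil},\mu)\to0\qquad\text{for all rational }t\in(0,1].
\end{equation}
Fix $q\in\N$ and put $k_i=\lceil iN/q\rceil$ for $0\le i\le q$. If $k_{i-1}<k\le k_i$, then
\[
\frac kNW_1(\mu_{n,k},\mu)\le W_1(\mu_{n,k_i},\mu)+\frac1N\sum_{j=k_{i-1}+1}^{k_i}\big(\delta(a_{n,j},\beta_\mu)+m_\mu\big).
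\]
By \eqref{fractions}, the right hand side tends to $2m_\mu/q$. Since $q$ is arbitrary, $\max_{k\le N}\frac kNW_1(\mu_{n,k},\mu)\to0$, and Theorem \ref{det} applies. Convergence in $L^p$ follows as in Theorem \ref{ergodic}.
\end{proof}

\subsection{The rate is optimal}

The next result shows that Theorem \ref{det} is sharp, up to a constant, at every scale of $\eta_n$.

\begin{teo}\label{sharp}
Let $\ell\ge1$ and $n\ge5\ell$ be integers. There are a Hadamard space $M$ and five points of $M$ with the following property. If $\mu$ is the uniform measure on these points, and $a$ is the periodic sequence that repeats each of them $\ell$ times in turn, then
\[
m_\mu=\frac85,\qquad\eta_n\le\frac{25\ell}n,\qquad\delta^2(S_n(a),\beta_\mu)\ge\frac\ell{10n}.
\]
\end{teo}

\begin{proof}
Let $J=\lceil n/(5\ell)\rceil$, and define $\theta\in(0,\pi/3]$ by $\cos\theta=1-1/(2J)$. Form a metric tree by attaching to the interval $[-\pi/2,\pi/2]$ an edge of length $(\pi-\theta)/2$ at each of the points $\pm\theta/2$. This tree has diameter $\pi$. Let $M$ be the Euclidean cone over it, with apex $o$. It is a Hadamard space \cite[Theorem II.3.14]{BH}, and the cone over any segment of the tree is a convex subset isometric to a plane sector.

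Identify the cone over $[-\pi/2,\pi/2]$ with the closed upper half-plane $H$, measuring angles from the vertical axis. Put
\[
K_\pm=\{(u,v)\in H:\ \pm u\ge v\tan(\theta/2)\}.
\]
Let $y_\pm$ be the point at distance $1$ from $o$ over the tip of the edge attached at $\pm\theta/2$. The cone over the segment from $\pm\pi/2$ to this tip contains $K_\pm$. Unfolding it into the plane, with $K_\pm$ fixed, sends $y_\pm$ to $\tilde y_\pm=(\mp\cos\theta,\sin\theta)$. Therefore
\begin{equation}\label{unfold}
x\#_ty_\pm=(1-t)x+t\tilde y_\pm\quad\text{if $x$ and $(1-t)x+t\tilde y_\pm$ lie in $K_\pm$.}
\end{equation}

The five points are, in order,
\[
(2,0),\quad y_+,\quad(-3,0),\quad y_-,\quad(1,0).
\]
The apex is the midpoint of $y_+$ and $y_-$, so it minimizes the sum of the squared distances to them. It does the same for the other three points, because the nearest point projection onto the horizontal axis is $1$-Lipschitz. Hence $\beta_\mu=o$ and $m_\mu=8/5$. The five points have diameter $5$, and complete periods contribute nothing to $k(\mu_k-\mu)$. So $kW_1(\mu_k,\mu)\le25\ell$ for all $k$.

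Replace $y_\pm$ by $\tilde y_\pm$ in the sequence $a$, and let $Y_k\in H$ be the sum of the first $k$ terms. At the ends of the five blocks of any period, the first coordinate of $Y_k/\ell$ equals
\[
2,\quad2-\cos\theta,\quad-1-\cos\theta,\quad-1,\quad0.
\]
The second coordinate of $Y_k$ is nondecreasing and gains $2\ell\sin\theta$ in each period. For $k\le n$ it is at most $2J\ell\sin\theta$, and
\[
2J\ell\sin\theta\tan(\theta/2)=2J\ell(1-\cos\theta)=\ell.
\]
Thus $Y_{k-1},Y_k\in K_\pm$ whenever $k\le n$ and $a_k=y_\pm$. By \eqref{unfold} and induction, $S_k(a)=Y_k/k$ for all $k\le n$. At time $n$ at least $J/2$ periods are complete, and $\sin^2\theta\ge1/(2J)$. Hence
\[
\delta^2(S_n(a),o)\ge\Big(\frac{J\ell\sin\theta}n\Big)^2\ge\frac{J\ell^2}{2n^2}\ge\frac\ell{10n}.\qedhere
\]
\end{proof}

\begin{rem}
The space above depends on $n$, but no better rate holds in a fixed space either. Given positive $\eps_n\to0$, choose $5\le n_1<n_2<\cdots$ with $\eps_{n_j}\le2^{-j}/\sqrt{10}$. Scale the example with $\ell=1$ and $n=n_j$ by $2^{-j}$, and take the $\ell^2$-product over $j$. Means and barycenters are computed coordinatewise. We get a sequence of period five with $\delta(S_n(a),\beta_\mu)\ge\eps_n/\sqrt n$ for infinitely many $n$.
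\end{rem}

\section{Beyond Hadamard spaces}

\subsection{Positive operators}

Let $\PP$ be the cone of positive invertible operators on a Hilbert space, with the complete metric $\delta(x,y)=\|\log(x^{-1/2}yx^{-1/2})\|$ of Thompson and the means \eqref{geomean}. We use the following facts from \cite[Sections 1--3]{LP20}. The maps $x\mapsto gxg^*$, with $g$ invertible, are isometries that preserve $\#_t$. Every $\mu\in\cP^1(\PP)$ has a Karcher mean $\Lambda=\Lambda(\mu)$, which satisfies
\[
\int\log(\Lambda^{-1/2}x\Lambda^{-1/2})\,d\mu(x)=0,\qquad\delta(\Lambda(\mu),\Lambda(\nu))\le W_1(\mu,\nu).
\]
The point $x\#_ty$ is the Karcher mean of the measure with masses $1-t$ and $t$ at $x$ and $y$. In particular, \eqref{conv} and \eqref{contr} hold.

\begin{teo}\label{operators}
Let $\tau:\W\to\W$ be measure preserving, and let $A\in L^p(\W,\PP)$ with $1\le p<\infty$. Then $S_n(a^\tau(\w))\to\Lambda(\mu^\w)$ for almost every $\w$, and in $L^p$.
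\end{teo}

\begin{lem}\label{finite}
If $a\in\PP^\N$ takes finitely many values, with limiting frequencies given by a measure $\mu$, then $S_n(a)\to\Lambda(\mu)$.
\end{lem}

\begin{proof}
We may assume that $\Lambda(\mu)$ is the identity $I$. Then $\frac1n\sum_{j\le n}\log a_j\to0$ in norm. The map $(t,x)\mapsto x\#_ta_j$ is smooth, and there are only finitely many $a_j$. So, for $x$ near $I$ and small $t$, uniformly in $j$,
\[
x\#_ta_j=x+t\log a_j+O\big(t^2+t\|x-I\|\big).
\]
Fix a small $h>0$. For $n\ge1/h$ put $k=\lceil(1-h)n\rceil$, $z_k=I$, and $z_j=z_{j-1}\#_{1/j}a_j$ for $k<j\le n$. By \eqref{conv}, $\delta(z_j,I)=O(h)$. Therefore
\[
z_n-I=\sum_{j=k+1}^n\frac{\log a_j}j+O(h^2)=\frac1n\sum_{j=k+1}^n\log a_j+O(h^2),
\]
with constants independent of $h$ and $n$. The last sum, divided by $n$, tends to zero. By \eqref{conv} again, $\delta(S_n(a),z_n)\le\frac kn\delta(S_k(a),I)$. So the finite number $L=\limsup_n\delta(S_n(a),I)$ satisfies $L\le(1-h)L+O(h^2)$. Letting $h\to0$ gives $L=0$.
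\end{proof}

\begin{proof}[Proof of Theorem \ref{operators}]
We approximate by finitely valued functions, as in \cite{Austin,Navas}. Let $(y_i)$ be dense in the range of $A$, and let $\pi_j(x)$ be the first point of $y_1,\ldots,y_j$ nearest to $x$. By dominated convergence, $e_j(\w)=\int\delta(x,\pi_jx)\,d\mu^\w(x)\to0$ for almost every $\w$.

By Birkhoff's theorem and Lemma \ref{finite}, the inductive means of $\pi_j\circ A$ converge almost everywhere to $\Lambda((\pi_j)_*\mu^\w)$. This point is within $e_j(\w)$ of $\Lambda(\mu^\w)$. By \eqref{contr} and Birkhoff's theorem, the upper limit of the distance between the inductive means of $A$ and of $\pi_j\circ A$ is also at most $e_j(\w)$. So $\limsup_n\delta(S_n(a^\tau(\w)),\Lambda(\mu^\w))\le2e_j(\w)$ for all $j$. Convergence in $L^p$ follows as in Theorem \ref{ergodic}.
\end{proof}

\subsection{Busemann spaces}

\begin{teo}\label{busemann}
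There are a bounded, separable Busemann space $M$ and points $B_0,B_1,B_2,B_3\in M$ such that $(S_n(a))$ has no convergent subsequence in each of the following cases:
\begin{enumerate}
\item[(a)] $a=(B_1,B_2,B_3,B_1,B_2,B_3,\ldots)$;
\item[(b)] $a$ is almost any realization of an i.i.d.\ sequence, uniform on $\{B_1,B_2,B_3\}$;
\item[(c)] $a=a^\tau(\w)$ for almost every $\w$, where $(\W,P,\tau)$ is any ergodic system that can be split into three sets of positive measure, and $A:\W\to\{B_0,\ldots,B_3\}$ is a suitable measurable function.
\end{enumerate}
\end{teo}

The hypothesis in (c) is necessary. Without it, every function takes essentially at most two values. The inductive means then stay on one geodesic and converge by Birkhoff's theorem.

The space will be a product of Hadamard spaces. Each factor carries a second, larger metric which is convex along the same geodesics. The means converge in each factor, but not uniformly in the factor for the second metric.

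\subsubsection{Spaces of filtrations}

Let $V\ne0$ be a finite dimensional vector space over $\F_2$. A \textbf{filtration} is a function $x:V\setminus\{0\}\to\R$ which, with the convention $x(0)=+\infty$, satisfies
\[
x(v+w)\ge\min\{x(v),x(w)\}.
\]
Equivalently, the sets $x^\lambda=\{v:x(v)\ge\lambda\}$ are subspaces. Let $\cF(V)$ be the set of filtrations. A basis $(e_i)$ is \textbf{adapted} to $x$ if each $x^\lambda$ is spanned by part of it, that is, if $x(\sum_{i\in I}e_i)=\min_{i\in I}x(e_i)$ for all $I$. Any two flags, and hence any two filtrations, have a common adapted basis.

Given such a basis for $x$ and $y$, let $x\oplus y$ be the filtration to which it is adapted and whose values on it are $x(e_i)+y(e_i)$. This is the smallest filtration that is pointwise at least $x+y$. So it does not depend on the basis, and it is monotone in $x$ and $y$. Put $x\#_ty=(1-t)x\oplus ty$ and
\begin{align*}
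\delta_\infty(x,y)&=\max_i|x(e_i)-y(e_i)|=\max_{v\ne0}|x(v)-y(v)|,\\
\delta_2^2(x,y)&=\frac1{\dim V}\sum_i|x(e_i)-y(e_i)|^2.
\end{align*}

For a subspace $U$, let $\deg_xU$ be the maximum of $\sum_ix(u_i)$ over the bases $(u_i)$ of $U$. At most $\dim(x^\lambda\cap U)$ vectors of a basis lie in $x^\lambda$, so every basis adapted to $x|_U$ attains the maximum. Taking one that is adapted to both $x|_U$ and $y|_U$, we get
\begin{equation}\label{super}
\deg_{x\oplus y}U\ge\deg_xU+\deg_yU,\qquad\text{with equality if }U=V.
\end{equation}
The next two lemmas are known (see \cite{BE,Cornut}). We include the short proofs.

\begin{lem}\label{building}
The curves $t\mapsto x\#_ty$ are geodesics for $\delta_2$ and for $\delta_\infty$, and they satisfy \eqref{conv} for both metrics. Moreover, $(\cF(V),\delta_2)$ is a Hadamard space.
\end{lem}

\begin{proof}
For a basis adapted to $x$ and $z$, put $(x|z)=\sum_ix(e_i)z(e_i)$. If $\lambda_1>\cdots>\lambda_s$ are the values of $z$, then
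\[
(x|z)=\lambda_s\deg_xV+\sum_{j<s}(\lambda_j-\lambda_{j+1})\deg_xz^{\lambda_j}.
\]
So $(x|z)$, and with it $\delta_2$, is independent of the basis. By \eqref{super}, $(x\#_ty|z)\ge(1-t)(x|z)+t(y|z)$. Expanding the squares gives \eqref{CN} for $\delta_2$. As the left hand side of \eqref{CN} is nonnegative,
\[
\delta_2^2(x,y)\le\frac{\delta_2^2(x,z)}t+\frac{\delta_2^2(y,z)}{1-t},\qquad 0<t<1,
\]
and minimizing in $t$ gives the triangle inequality. Pointwise limits of filtrations are filtrations, and $\delta_2\le\delta_\infty\le\sqrt{\dim V}\,\delta_2$. Hence both metrics are complete. In a common adapted basis, $t\mapsto x\#_ty$ is a straight segment, so it is a geodesic for both. Finally, \eqref{conv} holds for $\delta_\infty$ because $\oplus$ is monotone and commutes with the addition of constants.
\end{proof}

\begin{lem}\label{top}
Let $\beta$ be the $\delta_2$-barycenter of a measure with masses $\alpha_i$ at finitely many filtrations $b_i$. If $\lambda=\max_{v\ne0}\beta(v)$ and $U=\beta^\lambda$, then
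\[
\lambda\dim U=\sum_i\alpha_i\deg_{b_i}U.
\]
\end{lem}

\begin{proof}
For small $|s|$, adding $s$ to $\beta$ on $U$ gives a filtration with the same adapted bases. This changes $\dim V\cdot\delta_2^2(\beta,b_i)$ by $2s(\lambda\dim U-\deg_{b_i}U)+s^2\dim U$. At the barycenter the average of the linear terms vanishes.
\end{proof}

\subsubsection{Three filtrations}

In the next lemma, property (i) will keep the barycenter low, and property (ii) will push the inductive means up.

\begin{lem}\label{three}
For every $N\ge1$ there are finite dimensional spaces $0\ne V_0\subseteq\cdots\subseteq V_N$ and filtrations $b_1,b_2,b_3$ of $V_N$, with values in $\{0,1,\ldots,20\}$, such that:
\begin{enumerate}
\item[(i)] $\sum_{i=1}^3\deg_{b_i}U\le21\dim U$ for every subspace $U\subseteq V_N$;
\item[(ii)] if $s<N$ and $i\ne j$, every $v\in V_s$ is a sum of vectors $w\in V_{s+1}$ with $b_i(w)+b_j(w)\ge20$.
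\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ carry three filtrations with values in $\{0,\ldots,20\}$ that satisfy (i). Let $v\in V$ and $\{i,j,l\}=\{1,2,3\}$. We extend $V$ to a space $V'$ by adding independent vectors $u_1,\ldots,u_{20}$. We extend each filtration by adding twenty vectors to one of its adapted bases, with the values
\[
b_i(u_k)=k,\qquad b_j(v+u_k)=21-k,\qquad b_l(u_k)=0\qquad(1\le k\le20).
\]
The values on $V$ do not change.

Put $u_0=v$ and $u_{21}=0$. Then $b_i(u_k)\ge k$ and $b_j(v+u_k)\ge21-k$ for $0\le k\le21$. The vectors
\[
w_k=u_k+u_{k+1}=(v+u_k)+(v+u_{k+1}),\qquad0\le k\le20,
\]
have sum $v$, and they satisfy $b_i(w_k)\ge k$ and $b_j(w_k)\ge20-k$.

We check that (i) holds in $V'$. Let $\bar b_i,\bar b_j,\bar b_l$ be the filtrations of $V'/V$ to which the classes of the $u_k$ are adapted, with values $k$, $21-k$ and $0$ respectively. For each of the three filtrations $b$, the quotient map sends $b^\lambda$ into $\bar b^\lambda$. So if $U\subseteq V'$ has image $\bar U$, then
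\[
\dim(b^\lambda\cap U)\le\dim(b^\lambda\cap U\cap V)+\dim(\bar b^\lambda\cap\bar U).
\]
Summing over $\lambda=1,\ldots,20$ gives $\deg_bU\le\deg_b(U\cap V)+\deg_{\bar b}\bar U$. Now $\bar b_l=0$ and $\bar b_i\oplus\bar b_j$ is the constant $21$. By \eqref{super}, the three degrees of $\bar U$ add up to at most $21\dim\bar U$. Together with (i) for $U\cap V$, this proves (i) for $U$.

Start with $V_0=\F_2$ and three zero filtrations. To obtain $V_{s+1}$ from $V_s$, perform the extension successively for each of the finitely many $v\in V_s$ and each pair $\{i,j\}$.
\end{proof}

Let $b_0$ be the zero filtration. For a sequence $c$ of letters in $\{0,1,2,3\}$, let $\kappa_n(c)$ be the largest number of disjoint intervals in $\{1,\ldots,n\}$ on each of which $c$ takes two different nonzero values.

\begin{lem}\label{drift}
In the situation of Lemma \ref{three}, if $n\le N$ then
\[
S_n(b_{c_1},\ldots,b_{c_n})\ge\frac{20\,\kappa_n(c)}n\qquad\text{on }V_0.
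\]
\end{lem}

\begin{proof}
Put $Y_0=0$ and $Y_k=kS_k(b_{c_1},\ldots,b_{c_k})$. Then $Y_k=Y_{k-1}\oplus b_{c_k}\ge Y_{k-1}+b_{c_k}$. Since all the $b_i$ are nonnegative, $Y_k$ is nondecreasing in $k$. Moreover, if two different nonzero letters $i,j$ occur among $c_{k+1},\ldots,c_l$, then $Y_l\ge Y_k+b_i+b_j$.

Suppose in addition that $Y_k\ge\lambda$ on $V_{s+1}$. By (ii), every $v\in V_s$ is then a sum of vectors at which $Y_l\ge\lambda+20$. As $Y_l$ is a filtration, $Y_l\ge\lambda+20$ on $V_s$. Starting from $Y_0=0$ on $V_N$, apply this to each of the $\kappa_n(c)\le N$ intervals.
\end{proof}

\subsubsection{Proof of Theorem \ref{busemann}}

For each $N$, let $V^{(N)}$ be the largest space in Lemma \ref{three}, with its filtrations $b_0^{(N)},\ldots,b_3^{(N)}$. Let $M$ be the set of sequences $x=(x_N)_{N\ge1}$, where $x_N\in\cF(V^{(N)})$ has values in $[0,20]$. Define $\#_t$ coordinatewise, and put $B_i=(b_i^{(N)})_N$. As in the classical construction of strictly convex renormings, let $\delta=\delta'+\delta''$, where
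\[
\delta'(x,y)=\sup_N\delta_\infty(x_N,y_N),\qquad\delta''(x,y)=\Big(\sum_N2^{-N}\delta_2^2(x_N,y_N)\Big)^{1/2}.
\]

Since $\delta'\le\delta\le2\delta'$, the space $(M,\delta)$ is bounded and complete. By Lemma \ref{building}, the curves $x\#_ty$ are geodesics satisfying \eqref{conv} for $\delta'$ and $\delta''$, and hence for $\delta$. They also satisfy \eqref{CN} for $\delta''$. If $\delta(x,z)+\delta(z,y)=\delta(x,y)$, then the same equality holds for $\delta''$, and \eqref{CN} forces $z=x\#_ty$ for some $t$. So geodesics are unique, and $M$ is a Busemann space. All the means considered below lie in the closed convex hull of the four points $B_i$. This hull is a separable Busemann space, so it is enough to prove divergence in $M$.

Let $a_n=B_{c_n}$, and suppose that each of the letters $1,2,3$ has limiting frequency $\alpha$ in $c$. We claim that $(S_n(a))$ has no convergent subsequence if
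\begin{equation}\label{gap}
\liminf_{n\to\infty}\frac{20\,\kappa_n(c)}n>21\alpha.
\end{equation}
By Corollary \ref{equi}, the $N$-th coordinate of $S_n(a)$ converges to the barycenter $\beta_N$ of the measure with mass $\alpha$ at each of $b_1^{(N)},b_2^{(N)},b_3^{(N)}$ and the remaining mass at $b_0^{(N)}$. So the only possible cluster point is $\beta=(\beta_N)_N$. By Lemmas \ref{top} and \ref{three}(i), all the values of $\beta_N$ are at most $21\alpha$. On the other hand, Lemma \ref{drift}, applied in the coordinate $N=n$, gives
\[
\delta(S_n(a),\beta)\ge\frac{20\,\kappa_n(c)}n-21\alpha.
\]
This proves the claim. It remains to check \eqref{gap} in the three cases.

\medskip
(a) Here $\alpha=1/3$ and $\kappa_n=\lfloor n/2\rfloor$, so \eqref{gap} reads $10>7$.

\medskip
(b) Again $\alpha=1/3$ almost surely. Cut $\N$ into consecutive intervals, closing each one as soon as it contains two different letters. Their lengths are i.i.d.\ with mean $1+3/2$. So $\liminf\kappa_n/n\ge2/5$ almost surely, and \eqref{gap} follows from $8>7$.

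\medskip
(c) Choose $D\subseteq\W$ with $0<P(D)\le1/3$, and put $E=D\setminus(\tau^{-1}D\cup\tau^{-2}D)$. Then $\alpha=P(E)$ is positive. Indeed, otherwise almost every orbit, after entering $D$, would always return to it within two steps. It would then visit $D$ with frequency at least $1/2$, contrary to Birkhoff's theorem.

The sets $\tau^{-2}E$, $\tau^{-1}E$ and $E$ are disjoint. Let $A$ be equal to $B_1$, $B_2$ and $B_3$ on them, respectively, and to $B_0$ elsewhere. Along almost every orbit each nonzero letter has frequency $\alpha$. The nonzero letters occur in the cyclic order $1,2,3$, so two consecutive ones are always different. Hence $\liminf\kappa_n/n\ge3\alpha/2$, and \eqref{gap} follows from $30\alpha>21\alpha$. \qed

\begin{rem}
The supremum in the metric is essential to this construction. We do not know whether the ergodic theorem for inductive means holds in all uniformly convex Busemann spaces, or in all locally compact ones.
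\end{rem}

\end{document}
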